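\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\dist}{\mathsf{d}}

\title{Rate of Strong Convergence of Fluid Networks to\\ Reflected Markov-modulated Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Peralta showed that stochastic fluid processes converge strongly, at a polynomial rate, to Markov-modulated Brownian motion (MMBM). Such a rate passes to a network of buffers when the reflection map is Lipschitz continuous. For a general completely-$\mathcal S$ reflection matrix no such map exists, and the known limit theorems rest on compactness. We prove that fluid networks converge strongly to reflected MMBM at a polynomial rate, for every completely-$\mathcal S$ matrix and in every dimension.

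This follows from a quantitative counterpart of Williams' invariance principle: any non-anticipating process that obeys the reflection rules up to an error $\eps$ can be coupled with the reflected MMBM to within $O(\eps^\alpha)$. An example in the quadrant shows that $\alpha$ must depend on the matrix. We also obtain a rate for the Euler scheme.
\end{abstract}

\section{Introduction.}

Let $\varphi^\lambda$ be a Markov jump process that alternates between $+1$ and $-1$ at rate $\lambda$. The integral
\[
F^\lambda(t)=\sqrt\lambda\int_0^t\varphi^\lambda(s)\,\dd s,\qquad t\ge0,
\]
is a \emph{flip-flop} (or telegraph, or uniform transport) process. For large $\lambda$ it approximates a standard Brownian motion. The approximation is called \emph{strong} when the processes are placed on one probability space and their paths converge. Griego, Heath and Ruiz-Moncayo \cite{GHR} gave such a construction, and Gorostiza and Griego \cite{GG} bounded its error. Latouche and Nguyen \cite{LN} let a second Markov chain modulate the drift and the speed of $F^\lambda$, and showed that the resulting stochastic fluid processes converge weakly to a Markov-modulated Brownian motion (MMBM). Nguyen and Peralta \cite{NP} obtained strong convergence to an MMBM with an error of order $\lambda^{-1/4}\log\lambda$, and later treated scalar regime-switching equations \cite{NP2}.

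Fluid processes describe the content of buffers, and the approximation has mostly been used to study an MMBM at a boundary \cite{LN2,LN3}. For a single buffer, reflection is a Lipschitz function of the path, so every strong rate survives it. We ask what happens in a network of $d$ buffers.

Let $J$ be a Markov jump process on a finite set $\mathcal E$. For $i\in\mathcal E$, let $\mu_i\in\R^d$ and let $\sigma_i$ be an invertible $d\times d$ matrix. From now on $B$ is a standard Brownian motion in $\R^d$, and $F^\lambda$ is a vector of $d$ independent flip-flop processes with arbitrary initial laws. Both are independent of $J$. The MMBM and its fluid approximation are
\begin{equation}\label{eq:inputs}
X(t)=\int_0^t\mu_{J(s)}\dd s+\int_0^t\sigma_{J(s)}\dd B(s),\qquad
X^\lambda(t)=\int_0^t\mu_{J(s)}\dd s+\int_0^t\sigma_{J(s)}\dd F^\lambda(s).
\end{equation}
Fix a $d\times d$ \emph{reflection matrix} $A$ and a point $z\in\R^d_+$. A \emph{regulator} of a continuous path $X$ is a continuous path $Y$ with $Y(0)=0$ and nondecreasing coordinates such that
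\begin{equation}\label{eq:SP}
Z:=z+X+AY\ge0,\qquad \int_0^\infty 1\{Z_i(t)>0\}\,\dd Y_i(t)=0,\quad 1\le i\le d.
\end{equation}
Inequalities between vectors are read coordinatewise. The $i$th column of $A$ records the effect on all buffers of the $i$th one being empty.

The matrix $A$ is \emph{completely-$\mathcal S$} if each of its principal submatrices maps some strictly positive vector to a strictly positive vector. This is exactly the condition for a semimartingale reflected Brownian motion to exist from every starting point, and the law of that process is then unique \cite{RW,TW}. These processes are the heavy-traffic limits of multiclass queueing networks \cite{W2}. We assume throughout that $A$ is completely-$\mathcal S$.

We call $(J,X,Y,Z)$ a \emph{reflected MMBM} if (\ref{eq:SP}) holds and $Y$ is adapted to a filtration $\{\F_t\}$ for which $B$ is a Brownian motion and $J$ is $\F_0$-measurable. Its law is unique, by \cite{TW} applied between the jumps of $J$. We call $(J,X^\lambda,Y^\lambda,Z^\lambda)$ a \emph{fluid network} if $Y^\lambda$ is a non-anticipating regulator of $X^\lambda$. This means that $Y^\lambda(t)$ is a measurable function of $J$, of the flip-flop phases on $[0,t]$, and of one further independent random variable. Such regulators exist. Indeed, a linear input has a nonempty compact set of regulators \cite{BE}, so one of them can be selected measurably and followed until the next change of phase.

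For the matrices of Harrison and Reiman \cite{HR}, and more generally under the condition of Dupuis and Ishii \cite{DI}, the map $X\mapsto Y$ is well defined and Lipschitz. Strong approximations of networks rely on this kind of continuity; see for instance \cite{CS}. In general there is no map at all. If
\begin{equation}\label{eq:Aa}
A=\begin{pmatrix}1&a\\a&1\end{pmatrix},\qquad a>1,
\end{equation}
then the input $(-t,-t)$ from $z=0$ has both $(t,0)$ and $(0,t)$ as regulators. For some matrices pathwise uniqueness fails even for Brownian input \cite{BB}. Closeness of $X^\lambda$ to $X$, however good, therefore does not by itself bound $Z^\lambda-Z$.

The substitute for continuity has been the invariance principle of Williams \cite{W}, extended in \cite{KW}. It combines tightness with uniqueness in law, and so gives no error bound. We know of no rate of convergence, for any approximation scheme, that covers all completely-$\mathcal S$ matrices. Our first result provides one. We write $\|\cdot\|_T$ for the supremum norm on $[0,T]$.

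\begin{theorem}\label{th:fluid}
There is $\alpha>0$, depending only on $A$ and $\{\sigma_i\}$, with the following property. Let $T>0$ and $z\in\R^d_+$, and choose any fluid network started from $z$ for each $\lambda\in\mathbb N$. These networks and a reflected MMBM started from $z$ can be constructed on one probability space, with a common phase process $J$, so that
\[
\Prob\Big(\|X^\lambda-X\|_T+\|Y^\lambda-Y\|_T+\|Z^\lambda-Z\|_T>\lambda^{-\alpha}\Big)\le C\lambda^{-\alpha}.
\]
The constant $C$ depends neither on $z$ nor on the choice of regulators. In particular, along $\lambda=2^n$ the error is almost surely $O(\lambda^{-\alpha})$.
\end{theorem}

We derive Theorem \ref{th:fluid} from a stability theorem that makes no reference to fluid processes. It appears to be new already for a single phase, where it is a quantitative counterpart of \cite{W}.

\begin{theorem}\label{th:stab}
Let $X$ be as in (\ref{eq:inputs}), where $B$ is an $\{\F_t\}$-Brownian motion and $J$ is $\F_0$-measurable. Let $Y$ be continuous, adapted and nondecreasing with $Y(0)=0$, and put $Z=z+X+AY$ with $z\in\R^d_+$. For $\eps\in(0,1]$ and $T>0$, define
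\[
G_\eps=\Big\{\min_{t\le T}Z_i(t)\ge-\eps\ \text{ and }\int_0^T1\{Z_i(t)>\eps\}\,\dd Y_i(t)=0\ \text{ for all }i\Big\}.
\]
\begin{itemize}
\item[(i)] There is $\alpha_0\in(0,1]$, depending only on $A$ and $\{\sigma_i\}$, such that $(J,X,Y)$ can be coupled with a reflected MMBM $(J,\bar X,\bar Y,\bar Z)$ started from $z$ so that
\begin{equation}\label{eq:stab}
\E\big[1\wedge\|(X,Y)-(\bar X,\bar Y)\|_T\big]\le C\eps^{\alpha_0}+\Prob(G_\eps^c).
\end{equation}
The constant $C$ does not depend on $\eps$, $z$ or $Y$.
\item[(ii)] No exponent serves all matrices. If $X$ is a standard planar Brownian motion and $A$ is given by (\ref{eq:Aa}) with $a\ge8$, then (i) is false for $\alpha_0\ge8/a$.
\end{itemize}
\end{theorem}

\begin{Remark}
The outline of the proof follows the uniqueness argument of Taylor and Williams \cite{TW}: induction on the dimension, together with a loss of memory of excursions from the origin. In \cite{TW}, as earlier in \cite{BP,KwW}, the loss of memory comes from the Krein--Rutman theorem; see also \cite{CK}. Here it comes from a Harnack inequality that holds up to the boundary, through an oscillation argument in the manner of Moser \cite{M}. We combine it with a quantitative form of the boundary property of \cite{RW}, and with Lindeberg's replacement method on three spatial scales.

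To apply Theorem \ref{th:stab} we use the Poissonian construction of \cite{NP}. What matters is that it looks only a short time ahead. The Koml\'os--Major--Tusn\'ady construction, applied to the telegraph process in \cite{BL}, uses the whole path and would not serve.
\end{Remark}

\begin{Remark}
We do not compute the best exponent for a given matrix, and the one produced by the proof is small. Part (ii) concerns Theorem \ref{th:stab}; we do not claim a matching lower bound for the flip-flop networks themselves.
\end{Remark}

Section \ref{sec:construction} constructs the couplings and deduces Theorem \ref{th:fluid} from Theorem \ref{th:stab}, which is proved in Section \ref{sec:proof}. Section \ref{sec:euler} applies the latter to simulation. The Appendix contains the estimates for reflected Brownian motion that the proof needs.

\section{Construction of the couplings.}\label{sec:construction}

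The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the model and on $T$, but not on $\lambda$, $\eps$, the starting point or the regulator. We write $\Osc(w,I)=\sup_{s,t\in I}|w(t)-w(s)|$ and $\one=(1,\dots,1)$. The next result is \cite[Theorem 5.1]{W}; its case $\eps=0$ goes back to \cite{BE}.

\begin{theorem}[Oscillation inequality]\label{th:osc}
Let $w=x+Ay\ge0$ on $I=[t_1,t_2]$, where the paths are c\`adl\`ag and $y\ge0$ is nondecreasing. Suppose that $\eps\ge0$ and $\int_{(t_1,t_2]}1\{w_i>\eps\}\,\dd y_i=0$ for all $i$. Then
\[
\Osc(y,I)+\Osc(w,I)\le C\big(\Osc(x,I)+\eps\big),
\]
where $C$ depends only on $A$.
\end{theorem}

It suffices to prove Theorem \ref{th:fluid} for large $\lambda$. Take a space that carries, independently, $B$, $J$, the initial flip-flop phases, the extra random variable used by the regulator, and $d$ Poisson processes of rate $\lambda/2$. Let $\{\F_t\}$ be the right-continuous filtration generated by $B$ and, at time $0$, by all the other objects.

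We recall the construction of \cite[Section 2]{NP}. Consider one coordinate $B_i$, with Poisson epochs $0=\theta_0<\theta_1<\cdots$, and suppose that its initial phase is $-1$. (For initial phase $+1$, use $-B_i$ and change sign.) Let $m_k$ be the minimum of $B_i$ on $[\theta_{k-1},\theta_k]$. By the Wiener--Hopf factorisation, the falls $B_i(\theta_{k-1})-m_k$ and the rises $B_i(\theta_k)-m_k$ are independent and exponential with rate $\sqrt\lambda$. Let $F^\lambda_i$ perform these falls and rises in turn, at speed $\sqrt\lambda$. Then $F_i^\lambda$ is a flip-flop process. If $\chi_k$ is the time at which it completes its $k$th rise, then
\[
F_i^\lambda(\chi_k)=B_i(\theta_k),
\]
and its phases on $[0,\chi_k]$ are $\F_{\theta_k}$-measurable. Doing this in every coordinate defines $X^\lambda$, $Y^\lambda$ and $Z^\lambda$ on our space.

The regulator $Y^\lambda$ need not be adapted to $\{\F_t\}$, so we delay it by $\Delta=\lambda^{-2/5}$. For each coordinate take the last $k$ with $\theta_k\le t$, and let $\chi(t)$ be the smallest of the $d$ resulting times $\chi_k$. All flip-flop phases on $[0,\chi(t)]$ are known at time $t$. Hence
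\[
\widehat Y(t)=Y^\lambda\big(((t\wedge\varsigma)-\Delta)_+\big),\qquad \varsigma=\inf\{t:t-\Delta>\chi(t)\},
\]
is continuous, nondecreasing and adapted. Put $\widehat Z=z+X+A\widehat Y$.

Let $E$ be the event that, in every coordinate and for all $k\le\lambda T$,
\begin{itemize}
\item $|\theta_k-2k/\lambda|\le\Delta/4$ and $|\chi_k-2k/\lambda|\le\Delta/4$;
\item the $k$th fall and the $k$th rise are at most $\lambda^{-1/6}$;
\item $B_i$ oscillates by at most $\lambda^{-1/6}$ on each subinterval of $[0,3T]$ of length $\Delta$;
\end{itemize}
and that $J$ jumps at most $\log\lambda$ times in $[0,T]$. Standard exponential bounds give $\Prob(E^c)=O(1/\lambda)$.

Work on $E$. If $t\le T$ and $\theta_k\le t<\theta_{k+1}$, then $\chi_k\ge t-\Delta/2-2/\lambda\ge t-\Delta$. So $\varsigma\ge T$. If $t\le T$ and $t\in[\chi_{k-1},\chi_k]$, then $|\theta_k-t|\le\Delta$ and $|F_i^\lambda(t)-B_i(\theta_k)|\le\lambda^{-1/6}$. So $\|F^\lambda-B\|_T\le C\lambda^{-1/6}$. Splitting the integrals in (\ref{eq:inputs}) at the jumps of $J$, we obtain
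\begin{equation}\label{eq:close}
|X^\lambda(s)-X(t)|\le C\lambda^{-1/6}\log\lambda\le\eps:=\lambda^{-1/7}\qquad\text{for }s,t\le T,\ |s-t|\le\Delta.
\end{equation}
Consequently $|\widehat Z(t)-Z^\lambda((t-\Delta)_+)|\le\eps$ on $[0,T]$. Since $Y^\lambda$ is a regulator, the event $G_\eps$ of Theorem \ref{th:stab} holds for $(X,\widehat Y)$. Moreover, (\ref{eq:close}) and Theorem \ref{th:osc} give $\|Y^\lambda-\widehat Y\|_T\le C\eps$.

Theorem \ref{th:stab}(i) and the gluing lemma now couple the fluid network with a reflected MMBM so that
\[
\E\big[1\wedge\|(X^\lambda,Y^\lambda)-(\bar X,\bar Y)\|_T\big]\le C\lambda^{-\alpha_0/7}.
\]
We place all $\lambda$ on one space by making the networks conditionally independent given $(J,\bar X,\bar Y)$. Markov's inequality and the Borel--Cantelli lemma yield Theorem \ref{th:fluid} with $\alpha=\alpha_0/14$.

\section{Proof of Theorem \ref{th:stab}.}\label{sec:proof}

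The main work is the case of one phase and no drift. Fix a nonsingular covariance matrix $\Gamma$. An \emph{$\eps$-solution from $z\in\R^d_+$} is a continuous adapted pair $\Xi=(X,Y)$ on $[0,\infty)$ with $\Xi(0)=0$, in which $X$ is a centred $\{\F_t\}$-Brownian motion with covariance $\Gamma$, $Y$ is nondecreasing, and
\[
Z:=z+X+AY\ge0,\qquad\int_0^\infty1\{Z_i>\eps\}\,\dd Y_i=0,\quad 1\le i\le d.
\]
A $0$-solution is called \emph{exact}. By \cite[Theorem 1.3]{TW}, exact solutions exist, their law $\bP_z$ is unique, and the family $\{\bP_z\}$ is strong Markov. By uniqueness it is also invariant under Brownian scaling.

We use two standard operations. Conditionally on the past at a finite stopping time $\tau$, the increments of an $\eps$-solution form an $\eps$-solution from $Z(\tau)$. Also, an $\eps$-solution run up to a stopping time can be continued by an exact one, driven by fresh noise, and the result is an $\eps$-solution.

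The transpose of $A$ is completely-$\mathcal S$ \cite[Lemma 3]{RW}, so we may fix $v>0$ with $A^\top v>0$. On $\R^d_+$ the function $\ell(y)=v\cdot y$ is comparable to $|y|$. Put
\[
\Sigma_r=\{y\in\R^d_+:\ell(y)=r\},\qquad \tau_r=\inf\{t:Z(t)\in\Sigma_r\}.
\]
For two laws on paths, let $\dist_t$ be the infimum of $\E[1\wedge\|\Xi-\Xi'\|_t]$ over all couplings. By Kantorovich duality, $\dist_1$ is the largest difference between the expectations of a \emph{test functional}, by which we mean a map $\Phi$ from paths to $[0,1]$ that is $1$-Lipschitz for $\|\cdot\|_1$.

\begin{Proposition}\label{pr:core}
There are $\alpha\in(0,1]$ and $C$, depending only on $A$ and $\Gamma$, such that every $\eps$-solution from every $z\in\R^d_+$ satisfies $\dist_1(\operatorname{Law}\Xi,\bP_z)\le C\eps^\alpha$.
\end{Proposition}

We argue by induction on $d$. Let $d=1$, and let $Y^0$ be the exact regulator of the same path $X$, so that $AY^0(t)=\max_{s\le t}(-z-X(s))_+$. Nonnegativity of $Z$ gives $Y\ge Y^0$. Looking at the last point of increase of $Y$ before $t$ gives $AY(t)\le AY^0(t)+\eps$. So the claim holds with $\alpha=1$.

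Now let $d\ge2$. Let $\alpha'$ be an exponent that is valid for all $d$ problems obtained by deleting one coordinate. Let $\kappa,\beta,\gamma,\beta_0\in(0,1)$ be the exponents of Lemmas \ref{le:origin}, \ref{le:merge}, \ref{le:ratio} and \ref{le:cross}. With $\beta_1=\min(\beta_0,\beta/2)$, define
\begin{equation}\label{eq:scales}
\eta=\eps^{\alpha'\beta/4},\qquad \delta=\eta^{\beta_1/3},\qquad h=\delta^3,\qquad \rho=\delta^{\gamma/(1+\gamma)}.
\end{equation}
These are fixed powers of $\eps$, with $\eps\le\eta\le h\ll\delta\ll\rho$ and $(\delta/\rho)^\gamma=\rho$. Since $\dist_1\le1$, we may assume that $\eps$ is small.

\medskip
\textbf{Interpolating between the two laws.}
Fix a test functional $\Phi$. Write $(w\oplus_t\xi)(s)=w(s\wedge t)+\xi((s-t)_+)$ for the concatenation of two paths, and define
\[
u(t,w,y)=\bE_y\Phi(w\oplus_t\Xi),\qquad t\ge0,\ y\in\R^d_+.
\]
With $\vartheta=1-\kappa/2$, we have
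\begin{align}
|u(t,w,y)-u(t,w',y')|&\le\|w-w'\|_t+C|y-y'|^\beta,\label{eq:u1}\\
|u(t+s,w,y)-u(t,w,y)|&\le\Osc(w,[t,t+s])+Cs^{\vartheta/2}.\label{eq:u2}
\end{align}
The first bound follows from Lemma \ref{le:merge}. For the second, use the same continuation $\Xi$ in both terms. The two concatenated paths differ by at most $\Osc(w,[t,t+s])$ plus the modulus of continuity of $\Xi$ on $[0,1]$ at lag $s$. By Theorem \ref{th:osc}, that modulus is at most a constant times the Brownian one, whose mean is at most $Cs^{\vartheta/2}$.

For the given $\eps$-solution set $U(t)=u(t,\Xi,Z(t))$. Then $U(0)=\bE_z\Phi$, and $U(t)=\Phi(\Xi)$ for $t\ge1$. For an exact solution, $U$ is a martingale. We shall bound the failure of this property over two kinds of step.

\medskip
\textbf{One step away from the origin.}
We claim that, for every finite stopping time $\tau$,
\begin{equation}\label{eq:outer}
\big|\E[U(\tau+h)-U(\tau)\mid\F_\tau]\big|\le C\eta^4\qquad\text{on }\{\ell(Z(\tau))\ge\delta\}.
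\end{equation}

First consider an $\eps$-solution from a point $y$ with $\ell(y)\ge\delta$. Some coordinate of $y$, say the last, is at least $c\delta$. Let $\tau'$ be the first time at which $Z_d\le\eps$. By Theorem \ref{th:osc},
\[
\Prob(\tau'\le h)\le\Prob(\|X\|_h\ge c\delta)\le Ce^{-c/\delta}\le C\eps .
\]
Use the superscript $\circ$ for the first $d-1$ coordinates. Write $X_d=b\cdot X^\circ+X^\perp$, where $X^\perp$ is a scalar Brownian motion independent of $X^\circ$.

Up to time $\tau'$ we have $Y_d=0$, so $(X^\circ,Y^\circ)$ is an $\eps$-solution of the $(d-1)$-dimensional problem. After $\tau'$, continue it by an exact solution of that problem, and continue $X^\perp$ by an independent Brownian motion. The increments of $X^\circ$ after any time $t$ are independent of the past at $t$ together with the whole of $X^\perp$. Hence the continued pair is still an $\eps$-solution conditionally on $X^\perp$.

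By the induction hypothesis, the continued triple $(X^\circ,Y^\circ,X^\perp)$ is within $\dist_1$-distance $C\eps^{\alpha'}$ of the exact $(d-1)$-dimensional solution from $y^\circ$ with an independent $X^\perp$. The same reasoning applies to $\bP_y$. The triangle inequality gives
\begin{equation}\label{eq:local}
\dist_h(\operatorname{Law}\Xi,\bP_y)\le C\eps^{\alpha'}.
\end{equation}

Now condition on $\F_\tau$. By (\ref{eq:u1}), $U(\tau+h)$ is a bounded $\beta$-H\"older function of the increments of $\Xi$ on $[\tau,\tau+h]$. Its mean would be $U(\tau)$ if these increments had law $\bP_{Z(\tau)}$. So (\ref{eq:local}) and Jensen's inequality bound the left side of (\ref{eq:outer}) by $C\eps^{\alpha'\beta}=C\eta^4$.

\medskip
\textbf{Crossing a shell.}
Let $\zeta=\tau_\delta\wedge\tau_\rho$. Let $g:\Sigma_\delta\cup\Sigma_\rho\to[-1,1]$ vanish on $\Sigma_\delta$ and be $\beta$-H\"older on $\Sigma_\rho$, with constant at most that in (\ref{eq:u1}). We claim that every $\eps$-solution from a point $y\in\Sigma_{2\delta}$ satisfies
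\begin{equation}\label{eq:shell}
\big|\E\, g(Z(\zeta))-\bE_y\,g(Z(\zeta))\big|\le C\delta^3 .
\end{equation}

Let $\tau$ be the first time of the form $kh$ at which $\ell(Z)\le\delta$ or $kh\ge1$. Let $\widetilde\Xi$ follow $\Xi$ up to $\tau$ and be exact afterwards. For every test functional, $\E\Phi(\widetilde\Xi)=\E U(\tau)$. Summing (\ref{eq:outer}) over at most $2/h\le2/\eta$ steps gives $\dist_1(\operatorname{Law}\widetilde\Xi,\bP_y)\le C\eta^3$. We can therefore couple $\widetilde Z$ with an exact solution $Z'$ from $y$ so that
\[
\Prob(\|\widetilde Z-Z'\|_1>\eta)\le C\eta^2 .
\]

Let $\zeta^-\le\zeta^+$ be the times defined for $Z'$ in Lemma \ref{le:cross}. By that lemma and Lemma \ref{le:origin}(i), outside an event of probability $C\eta^{\beta_0}$ we have
\[
\|\widetilde Z-Z'\|_1\le\eta,\qquad\zeta^+\le1,\qquad\Osc(Z',[\zeta^-,\zeta^+])\le\sqrt\eta.
\]
In that case both $\widetilde Z$ and $Z'$ first leave the shell $\{\delta<\ell<\rho\}$ during $[\zeta^-,\zeta^+]$. Their exit points are within $2\sqrt\eta$ of each other, and hence lie on the same one of $\Sigma_\delta$ and $\Sigma_\rho$. An exit before time $1$ occurs no later than $\tau$, so $Z$ and $\widetilde Z$ have the same exit point. The left side of (\ref{eq:shell}) is thus at most $C\eta^{\beta_0}+C\eta^{\beta/2}\le C\eta^{\beta_1}=C\delta^3$.

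\medskip
\textbf{Leaving the origin.}
Let $f:\Sigma_\rho\to[0,1]$ be $\beta$-H\"older, with the constant in (\ref{eq:u1}). We claim that every $\eps$-solution from a point $y$ with $\ell(y)\le2\delta$ satisfies
\begin{equation}\label{eq:exit}
\big|\E f(Z(\tau_\rho))-\bE_yf(Z(\tau_\rho))\big|\le C\rho .
\end{equation}
This is the step at which the unknown behaviour near the origin is forgotten.

Lemma \ref{le:ratio} provides numbers $0\le m\le M\le1$, with $M-m\le C(\delta/\rho)^\gamma=C\rho$, such that
\begin{equation}\label{eq:mM}
\bE_x[f(Z(\zeta))-M;\,\tau_\rho<\tau_\delta]\le0\le\bE_x[f(Z(\zeta))-m;\,\tau_\rho<\tau_\delta],\qquad x\in\Sigma_{2\delta}.
\end{equation}
Divide the path of the $\eps$-solution into trials. The first trial begins when $Z$ hits $\Sigma_{2\delta}$. A trial ends in success when $Z$ hits $\Sigma_\rho$, and in failure when it hits $\Sigma_\delta$. After a failure, the next trial begins at the next visit to $\Sigma_{2\delta}$. By Lemma \ref{le:origin}(i), each trial succeeds with conditional probability at least $\delta/\rho$. The expected number of trials up to the first success is therefore at most $\rho/\delta$.

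Give a failed trial the reward $0$, and a successful trial the value of $f-M$ at its endpoint. The total reward is $f(Z(\tau_\rho))-M$. By (\ref{eq:shell}) and (\ref{eq:mM}), each trial has conditional mean reward at most $C\delta^3$. Hence $\E f(Z(\tau_\rho))\le M+C\delta^2$. In the same way $\E f(Z(\tau_\rho))\ge m-C\delta^2$. Both bounds also hold for the exact solution, which proves (\ref{eq:exit}).

Now let $\tau$ be a finite stopping time, and let $\tau^*$ be the first visit to $\Sigma_\rho$ after $\tau$. We deduce that
\begin{equation}\label{eq:inner}
\big|\E[U(\tau^*)-U(\tau)\mid\F_\tau]\big|\le C\rho^{\vartheta}\qquad\text{on }\{\ell(Z(\tau))\le2\delta\}.
\end{equation}
Condition on $\F_\tau$ and take $f(y)=u(\tau,\Xi,y)$. Lemma \ref{le:origin}(i) gives $\E[\tau^*-\tau\mid\F_\tau]\le C\rho^2$. By Doob's inequality and Theorem \ref{th:osc}, the conditional mean of $\Osc(\Xi,[\tau,\tau^*])$ is then at most $C(\rho+\eps)$. So (\ref{eq:u2}) yields
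\[
\E\big[\,|U(\tau^*)-f(Z(\tau^*))|\;\big|\;\F_\tau\big]\le C\rho^\vartheta .
\]
The same estimate holds for an exact continuation from $Z(\tau)$, for which the conditional mean of $U(\tau^*)$ is $U(\tau)$. Together with (\ref{eq:exit}), this gives (\ref{eq:inner}).

\medskip
\textbf{Summing the errors.}
Let $T_0=0$. If $\ell(Z(T_j))>2\delta$, put $T_{j+1}=T_j+h$. Otherwise let $T_{j+1}$ be the next visit to $\Sigma_\rho$. Stop as soon as $T_j\ge1$.

There are at most $2/h$ steps of the first kind. Every step of the second kind, except possibly the last, is an upcrossing of $[2\delta,\rho]$ by $\ell(Z)$ within $[0,1]$. By Lemma \ref{le:origin}(ii), the expected number of such steps is at most $C\rho^{\kappa-1}$. Telescoping $U$ along $\{T_j\}$ and using (\ref{eq:outer}) and (\ref{eq:inner}), we get
\[
|\E\Phi(\Xi)-\bE_z\Phi|\le C\eta^3+C\rho^{\kappa-1}\rho^{1-\kappa/2}\le C\rho^{\kappa/2}.
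\]
Since $\Phi$ was arbitrary and $\rho$ is a fixed power of $\eps$, this completes the induction and proves Proposition \ref{pr:core}.

\medskip
\textbf{Proof of Part (i).}
Brownian scaling changes neither $A$ nor $\{\sigma_i\}$, so we may take $T=1$. Stop at time $1$ or at the infimum of the times at which a requirement in $G_\eps$ is violated, whichever comes first. From then on, use the increments of an exact reflected MMBM with the same phase path, started from the current value of $Z+\eps\one$. This alters the path on $[0,1]$ only outside $G_\eps$, which accounts for the last term of (\ref{eq:stab}). We may thus assume that $Z'=Z+\eps\one$ is nonnegative, and that $Y_i$ increases only when $Z_i'\le2\eps$.

Condition on $J$. Let $t_0=0$, let $t_1<\dots<t_N$ be the jump times of $J$ in $(0,1)$, and let $t_{N+1}=1$. For $j\le N$, let $s_j$ be the full holding time that begins at $t_j$. Write $\bP_y^J$ for the conditional law of the exact pair $(\bar X,\bar Y)$ started from $y$. Choose $\alpha$ and $\beta$ so that Proposition \ref{pr:core} and Lemma \ref{le:merge} hold for every $\Gamma_i=\sigma_i\sigma_i^\top$.

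Suppose first that all drifts vanish. For a test functional $\Phi$, let $u_j(w,y)$ be the mean of $\Phi$ when the path $w$ on $[0,t_j]$ is continued exactly from $y$. In particular $u_{N+1}=\Phi$. Each $u_j$ is $1$-Lipschitz in $w$. To compare two starting points, use Lemma \ref{le:merge} during the holding time $s_j$. If the two solutions have merged by its end, keep them together afterwards. This gives
\[
|u_j(w,y)-u_j(w,y')|\le C(1+s_j^{-1/2})|y-y'|^\beta,\qquad 0\le j\le N .
\]
On $[t_j,t_{j+1}]$, the increments of $\Xi=(X,Y)$ are those of a $2\eps$-solution from $Z'(t_j)$. Apply Proposition \ref{pr:core} to the H\"older functional $u_{j+1}$ on each of these intervals, and sum over $j$. Use the bound on $u_0$ to move the starting point from $z+\eps\one$ to $z$. The result is
\[
\dist_1\big(\operatorname{Law}(\Xi\mid J),\bP_z^J\big)\le C\eps^{\alpha\beta}H,\qquad H=\sum_{j=0}^N(1+s_j^{-1/2}).
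\]
The jump rates of $J$ are bounded, so $\E H<\infty$.

For general drifts, Girsanov's theorem shows that the conditional laws of $(X,Y)$ and of $(\bar X,\bar Y)$ on $[0,1]$ are obtained from driftless laws of the same type by the same density $\Lambda$, where
\[
\log\Lambda=\int_0^1\mu_J^\top\Gamma_J^{-1}\dd X-\frac12\int_0^1\mu_J^\top\Gamma_J^{-1}\mu_J\,\dd s .
\]
Under the driftless laws $\Lambda$ has a bounded second moment. As a function of the path, $\log\Lambda$ is Lipschitz with constant $C(N+1)$. Hence, for two paths $\xi$ and $\xi'$,
\[
|\Phi\Lambda(\xi)-\Phi\Lambda(\xi')|\le C(N+1)\big(\Lambda(\xi)+\Lambda(\xi')\big)\big(1\wedge\|\xi-\xi'\|_1\big).
\]
Integrating against an optimal coupling of the driftless laws and using the Cauchy--Schwarz inequality, we find
\[
\dist_1\big(\operatorname{Law}(\Xi\mid J),\bP_z^J\big)\le C(N+1)(\eps^{\alpha\beta}H)^{1/2}.
\]
The right side has mean at most $C\eps^{\alpha\beta/2}$. Choosing optimal couplings measurably in $J$ proves (\ref{eq:stab}) with $\alpha_0=\alpha\beta/2$.

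\medskip
\textbf{Proof of Part (ii).}
Again take $T=1$. Let $\nu=(4/\pi)\arctan(1/a)$, so that $6\nu<8/a\le1$. In polar coordinates $(r,\omega)$ on the quadrant, put
\[
f=r^\nu\sin\big(\nu(\pi/4-\omega)\big).
\]
Functions of this form are the basic tool of \cite{VW}. The function $f$ is harmonic, satisfies $|\nabla f|=\nu r^{\nu-1}$, and changes sign when the two coordinates are exchanged. Since $\tan(\nu\pi/4)=1/a$, we have $(a,1)\cdot\nabla f=0$ on $\{y_2=0\}$. By symmetry, $(1,a)\cdot\nabla f=0$ on $\{y_1=0\}$.

By It\^o's formula, $f(Z)$ is a martingale until $Z$ hits the origin. By uniqueness in law and symmetry, $\bE_0f(Z(t))=0$ for all $t$. Hence $\bE_yf(Z(1))=f(y)$ for every $y$.

Let $(X,Y,Z)$ be exact from $(\eps,0)$. The pair $(X,Y)$ satisfies the hypotheses of the theorem with $z=0$ and $\Prob(G_\eps)=1$. Couple it in any way with an exact solution $(\bar X,\bar Y,\bar Z)$ from $0$. Let $D=|Z(1)-\bar Z(1)|$ and $s^3=\E[1\wedge D]$. We show that $s^3\ge c\eps^{6\nu}$, and for this we may assume $s\le1/2$.

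The sum of the coordinates of $\bar Z(1)$ is at least $\max_{t\le1}\one\cdot(\bar X(1)-\bar X(t))$, which is half-normal. So $\Prob(|\bar Z(1)|<s)\le Cs$. Also $\Prob(D>s^2)\le s$. Outside these two events, the gradient bound gives $|f(Z(1))-f(\bar Z(1))|\le2s$. Both values of $f$ have bounded second moments, so the Cauchy--Schwarz inequality gives
\[
\eps^\nu\sin(\nu\pi/4)=\E\big[f(Z(1))-f(\bar Z(1))\big]\le2s+C\sqrt s .
\]
Thus $s^3\ge c\eps^{6\nu}$. Since $D\le\eps+C\|(X,Y)-(\bar X,\bar Y)\|_1$ and $6\nu<1$, the left side of (\ref{eq:stab}) is at least $c\eps^{6\nu}$ for small $\eps$. This proves (ii). \qed

\section{An application: The Euler scheme.}\label{sec:euler}

Theorem \ref{th:stab} also controls the most direct way of simulating a reflected MMBM. Fix a step $h\in(0,1)$, and set $Z^0=z$ and $Y^0=0$. Given $Z^{k-1}$ and $Y^{k-1}$, choose $Y^k\ge Y^{k-1}$ such that
\[
Z^k:=Z^{k-1}+X(kh)-X((k-1)h)+A(Y^k-Y^{k-1})\ge0,\qquad (Y^k-Y^{k-1})\cdot Z^k=0 .
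\]
This linear complementarity problem is solvable because $A$ is completely-$\mathcal S$ \cite{C}. When it has several solutions, any measurable rule based on the past may be used to select one.

\begin{Proposition}
The scheme can be coupled with a reflected MMBM started from $z$ so that
\[
\E\Big[1\wedge\max_{kh\le T}|Z^k-\bar Z(kh)|\Big]\le Ch^{\alpha_0/3}.
\]
\end{Proposition}

\begin{proof}
Let $\widehat Y=0$ on $[0,h]$. For $k\ge1$, let $\widehat Y$ move linearly from $Y^{k-1}$ to $Y^k$ on $[kh,(k+1)h]$. This process is continuous, nondecreasing and adapted. Put $\widehat Z=z+X+A\widehat Y$, and let $\omega_h$ be the modulus of continuity of $X$ on $[0,T+1]$ at lag $h$.

Theorem \ref{th:osc}, applied to step paths, gives $|Y^k-Y^{k-1}|\le C\omega_h$ for $kh\le T$. Hence $|\widehat Z-Z^k|\le C\omega_h$ on $[kh,(k+1)h]$. On that interval, $\widehat Y_i$ increases only if $Z_i^k=0$. With $\eps=h^{1/3}$, it follows that $G_\eps$ holds on $\{C\omega_h\le\eps\}$. This event has probability $1-O(h)$, and Theorem \ref{th:stab}(i) applies.
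\end{proof}

\begin{Remark}
For a fixed model, the mean of a bounded Lipschitz functional of a reflected MMBM can therefore be estimated by Monte Carlo simulation at a cost that is polynomial in the reciprocal of the accuracy. This holds whether or not the reflected process is a function of its driving noise.
\end{Remark}

\section*{Appendix.}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We keep the notation of Section \ref{sec:proof}. There is one phase and no drift, and $\mathcal L=\frac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_j$. Constants and exponents depend only on $A$ and $\Gamma$, unless stated otherwise. The first lemma concerns all $\eps$-solutions, and the others concern exact solutions. None of them uses Proposition \ref{pr:core}.

\begin{Lemma}\label{le:origin}
Consider an $\eps$-solution from $z$, with $\eps\le1$.
\begin{itemize}
\item[(i)] If $\ell(z)\le r$, then $\E\tau_r\le Cr^2$ and $\Prob(\tau_r>1)\le2e^{-c/r^2}$. If $\ell(z)=2\delta<\rho$, then $\Prob(\tau_\rho<\tau_\delta)\ge\delta/\rho$.
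\item[(ii)] Let $d\ge2$. There is $\kappa\in(0,1)$ such that, whenever $0<\delta\le c\rho$, the expected number of upcrossings of $[2\delta,\rho]$ by $\ell(Z)$ during $[0,1]$ is at most $C\rho^{\kappa-1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Since $A^\top v>0$, the nonnegative process $\ell(Z)$ is a Brownian motion plus a nondecreasing process. So $\ell(Z)$ and $\ell(Z(t))^2-(v^\top\Gamma v)t$ are local submartingales. Optional stopping gives the first and third claims. The second follows from the first by restarting at multiples of $2Cr^2$.

(ii) Let $|y|_*=(y^\top\Gamma^{-1}y)^{1/2}$. Away from $0$ this norm has a bounded gradient, and $\mathcal L|y|_*=(d-1)/(2|y|_*)$. Put $q(y)=\ell(y)+s|y|_*$, with $s>0$ so small that $A^\top\nabla q\ge0$. On the orthant, $\ell\le q\le C\ell$. Moreover,
\[
\mathcal L\,q^{1-\kappa}=\frac{1-\kappa}{2}\,q^{-\kappa}\left(\frac{s(d-1)}{|y|_*}-\kappa\,\frac{\nabla q^\top\Gamma\nabla q}{q}\right)\ge0
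\]
if $\kappa$ is small enough.

Let $b=\rho^{1-\kappa}$. Choose a convex $C^2$ function $\psi$ that vanishes on $[0,b/4]$ and satisfies $0\le\psi'\le1$ and $\psi(b)\ge b/2$. By It\^o's formula, $V=\psi(q(Z)^{1-\kappa})$ is a nonnegative submartingale. If $\delta\le c\rho$, each upcrossing in the statement is an upcrossing of $[0,b/2]$ by $V$. By Doob's upcrossing inequality and Theorem \ref{th:osc}, their expected number is at most
\[
\frac2b\,\E[V(1)-V(0)]\le\frac Cb\,\E|Z(1)-z|^{1-\kappa}\le\frac Cb.\qedhere
\]
\end{proof}

\begin{Lemma}\label{le:access}
The following hold for all $z\in\R^d_+$ and $r>0$.
\begin{itemize}
\item[(i)] For each $p>0$ there is $\eta_p>0$ such that, with $\bP_z$-probability at least $1-p$, the process $Z$ enters $\{y:y\ge\eta_pr\one\}$ by time $r^2$, and before it reaches distance $r$ from $z$.
\item[(ii)] For each $L$ there is $c_L>0$ such that, if $y\ge r\one$ and $|y-z|\le Lr$, then
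\[
\bP_z\big(Z(2r^2)\in\dd x,\ \|Z-z\|_{2r^2}\le(L+2)r\big)\ge c_Lr^{-d}\,1\{|x-y|\le r/2\}\,\dd x.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
By scaling, take $r=1$.

(i) Let $g$ be a convex $C^2$ function with $g''\ge1$ on $[0,\eta]$ and $|g'|\le2\eta$. It\^o's formula for $g(Z_i)$ and Theorem \ref{th:osc} give
\[
\bE_z\int_0^11\{Z_i(t)\le\eta\}\,\dd t\le C\eta\,\bE_z\big(|Z(1)-z|+|Y(1)|\big)\le C\eta .
\]
By Theorem \ref{th:osc} again, there is $s\le1$, independent of $z$, with $\bP_z(\|Z-z\|_s\ge1)\le p/2$. The probability that $\min_iZ_i\le\eta$ throughout $[0,s]$ is at most $C\eta/s$. Choose $\eta$ to make this at most $p/2$.

(ii) Apply (i) with $p=1/2$, and let $y_1$ be the point of entry. Let $|x-y|\le1/2$. By convexity, the segment from $y_1$ to $x$ stays at distance at least $\eta'=\min(\eta_{1/2},1/2)$ from the boundary of the orthant. Its length is at most $L+2$, and its $\eta'$-neighbourhood lies within distance $L+2$ of $z$. In this neighbourhood $Z$ moves as a free Brownian motion. The transition density from $y_1$ to $x$ of the Brownian motion killed on leaving the neighbourhood is bounded below, uniformly over times in $[1,2]$. The strong Markov property finishes the proof.
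\end{proof}

\begin{Lemma}\label{le:merge}
For every sufficiently small $\beta>0$, exact solutions from $z$ and $z'$ can be coupled so that $Z=Z'$ and $\Xi-\Xi'$ is constant from a random time $S$ onwards, where
\[
\E\Big[S^{\beta/2}+\sup_{t\ge0}|\Xi(t)-\Xi'(t)|^\beta\Big]\le C_\beta|z-z'|^\beta.
\]
\end{Lemma}

\begin{proof}
Let $r_0=|z-z'|>0$. Apply Lemma \ref{le:access}(ii) to both starting points, with $r=r_0$ and $y=z+r_0\one$. It shows that the solutions can be coupled on $[0,2r_0^2]$ so that their final distance $r_1$ is zero with probability at least $c$.

Let $\xi_0=(\|\Xi\|_{2r_0^2}+\|\Xi'\|_{2r_0^2})/r_0$. Then $r_1\le r_0(1+C\xi_0)$, and $\E\xi_0\le C$ by Theorem \ref{th:osc}. H\"older's inequality gives
\[
\E(r_1/r_0)^\beta\le\Prob(r_1>0)^{1-\beta}\big(\E(1+C\xi_0)\big)^\beta\le1-c/2
\]
for small $\beta$. If $r_1>0$, repeat the construction from the new pair of points for a time $2r_1^2$, and so on, obtaining $r_j$ and $\xi_j$. Once some $r_j$ is zero, which happens after finitely many rounds, run the two solutions together and set all later $r_j$ to zero. By the Markov property, each marginal is an exact solution.

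We have $\E r_j^\beta\le(1-c/2)^jr_0^\beta$, $S=2\sum_jr_j^2$ and $\sup_t|\Xi-\Xi'|\le\sum_jr_j\xi_j$. The conditional mean of $\xi_j$ given the earlier rounds is at most $C$. The claim follows from the subadditivity of $x\mapsto x^{\beta}$ and $x\mapsto x^{\beta/2}$.
\end{proof}

Call a bounded Borel function $g$ on $\{y\in\R^d_+:r_1\le\ell(y)\le r_2\}$ \emph{harmonic} if $g(y)=\bE_yg(Z(\tau))$ for all $y$ in this set and all stopping times $\tau\le\tau_{r_1}\wedge\tau_{r_2}$.

\begin{Lemma}\label{le:harnack}
There is $C_0$ such that every nonnegative harmonic function $g$ on $\{r/2\le\ell\le2r\}$ satisfies $\sup_{\Sigma_r}g\le C_0\inf_{\Sigma_r}g$.
\end{Lemma}

\begin{proof}
By scaling, take $r=1$. Fix a point $y_0>0$ of $\Sigma_1$. In the interior of the shell, $g$ has the mean value property of Brownian motion, so $\mathcal Lg=0$ there.

Suppose that $3/4\le\ell(y)\le3/2$ and $y\ge s\one$, with $s\le1$. The segment from $y$ to $y_0$ is covered by a Harnack chain of at most $C\log(2/s)$ interior balls. So the classical Harnack inequality gives an exponent $n$ such that
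\[
cs^{n}g(y_0)\le g(y)\le Cs^{-n}g(y_0).
\]

Let $D(y)$ be the distance from $\ell(y)$ to $\R\setminus(3/4,3/2)$. Let $K=\sup_yD(y)^ng(y)$, which is finite. Take $p=2^{-n-1}$ in Lemma \ref{le:access}(i), with $\eta_p$ small. For $y$ with $D(y)>0$, put $r'=D(y)/(2|v|)$. Stop $Z$ when it enters $\{x:x\ge\eta_pr'\one\}$ or reaches distance $r'$ from $y$, whichever comes first. At that time $D(Z)\ge D(y)/2$. Therefore
\[
g(y)\le C(\eta_pr')^{-n}g(y_0)+p\,2^nD(y)^{-n}K .
\]
Multiplying by $D(y)^n$ gives $K\le Cg(y_0)+K/2$. Hence $g\le Cg(y_0)$ on $\Sigma_1$.

For $y\in\Sigma_1$, the same stopping time gives $g(y)\ge(1-p)\,c\,(\eta_pr')^ng(y_0)\ge cg(y_0)$.
\end{proof}

\begin{Lemma}\label{le:ratio}
There is $\gamma\in(0,1)$ with the following property. Let $0<4\delta\le\rho$, let $f:\Sigma_\rho\to[0,1]$ be Borel, and put
\[
g_f(y)=\bE_y[f(Z(\tau_\rho));\,\tau_\rho<\tau_\delta].
\]
Write $g_1$ for this function when $f\equiv1$. Then there are $0\le m\le M\le1$, with $M-m\le C(\delta/\rho)^\gamma$, such that $mg_1\le g_f\le Mg_1$ on $\Sigma_{2\delta}$.
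\end{Lemma}

\begin{proof}
The functions $g_f$ and $g_1$ are harmonic on $\{\delta\le\ell\le\rho\}$ and vanish on $\Sigma_\delta$. Let $r_j=2^{-j}\rho$. Let $m_j$ and $M_j$ be the best constants with $m_jg_1\le g_f\le M_jg_1$ on $\{\delta\le\ell\le r_j\}$. Then $0\le m_0\le M_0\le1$.

Suppose that $r_j\ge4\delta$. The functions $M_jg_1-g_f$ and $g_f-m_jg_1$ are nonnegative and harmonic on $\{r_j/4\le\ell\le r_j\}$, and their sum is $(M_j-m_j)g_1$. At a fixed point of $\Sigma_{r_{j+1}}$, one of them, say $g$, is at least half of this sum. Lemma \ref{le:harnack}, applied to $g$ and to $g_1$, gives
\[
g\ge\tfrac12C_0^{-2}(M_j-m_j)\,g_1\qquad\text{on }\Sigma_{r_{j+1}}.
\]
Both sides are harmonic and vanish on $\Sigma_\delta$, so the inequality extends to $\{\delta\le\ell\le r_{j+1}\}$. Hence
\[
M_{j+1}-m_{j+1}\le(1-\tfrac12C_0^{-2})(M_j-m_j).
\]
Iterate until $r_j\in[2\delta,4\delta)$.
\end{proof}

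\begin{Lemma}\label{le:cross}
There is $\beta_0\in(0,1)$ with the following property. Let $\delta$ be small, $4\delta\le\rho\le1$, $0<\eta\le\delta^3$ and $z\in\Sigma_{2\delta}$. Put $e=|v|\eta$. Let $\zeta^-$ and $\zeta^+$ be the exit times of $\ell(Z)$ from $(\delta+e,\rho-e)$ and from $(\delta-e,\rho+e)$, respectively. Then
\[
\bP_z\big(\Osc(Z,[\zeta^-,\zeta^+])>\sqrt\eta\,\big)\le C\eta^{\beta_0}.
\]
\end{Lemma}

\begin{proof}
Let $x=Z(\zeta^-)$ and $e\le r\le\sqrt\eta$. For a large constant $K$, define
\[
y=\begin{cases}(1-Kr/\ell(x))\,x+r\one&\text{if }\ell(x)=\delta+e,\\ x+Kr\one&\text{if }\ell(x)=\rho-e.\end{cases}
\]
Since $\sqrt\eta\le\delta^{3/2}$ and $\delta$ is small, we have $y\ge r\one$. The ball of radius $r/2$ about $y$ lies outside $\{\delta-e\le\ell\le\rho+e\}$. Also, $y$ is within $Lr$ of every point at distance $r$ from $x$, for a constant $L$.

Apply Lemma \ref{le:access}(ii) at the first time after $\zeta^-$ at which $|Z-x|=r$. With conditional probability at least $c$, the time $\zeta^+$ occurs before $|Z-x|$ reaches $(L+4)r$. Use this for the radii $r=e(L+4)^j$, $j\ge0$, as long as $(L+4)r\le\sqrt\eta/2$. There are at least $c\log(1/\eta)$ such radii. Hence $|Z-x|$ reaches $\sqrt\eta/2$ during $[\zeta^-,\zeta^+]$ with probability at most $(1-c)^{c\log(1/\eta)}$, which is a positive power of $\eta$.
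\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BL} G. Barrera and J. Lukkarinen. Quantitative control of Wasserstein distance between Brownian motion and the Goldstein--Kac telegraph process. arXiv:2201.00422.

\bibitem{BB} R. F. Bass and K. Burdzy. Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection. Preprint, 2024.

\bibitem{BP} R. F. Bass and \'E. Pardoux. Uniqueness for diffusions with piecewise constant coefficients. \emph{Probab. Theory Related Fields}, 76:557--572, 1987.

\bibitem{BE} A. Bernard and A. El Kharroubi. R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\R^n$. \emph{Stochastics Stochastics Rep.}, 34:149--167, 1991.

\bibitem{CS} H. Chen and X. Shen. Strong approximations for multiclass feedforward queueing networks. \emph{Ann. Appl. Probab.}, 10:828--876, 2000.

\bibitem{CK} C. Costantini and T. G. Kurtz. A reverse ergodic theorem for inhomogeneous killed Markov chains and application to a new uniqueness result for reflecting diffusions. \emph{Ann. Appl. Probab.}, 34, 2024.

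\bibitem{C} R. W. Cottle. Completely-$Q$ matrices. \emph{Math. Programming}, 19:347--351, 1980.

\bibitem{DI} P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics Stochastics Rep.}, 35:31--62, 1991.

\bibitem{GG} L. G. Gorostiza and R. J. Griego. Rate of convergence of uniform transport processes to Brownian motion and application to stochastic integrals. \emph{Stochastics}, 3:291--303, 1980.

\bibitem{GHR} R. J. Griego, D. Heath and A. Ruiz-Moncayo. Almost sure convergence of uniform transport processes to Brownian motion. \emph{Ann. Math. Statist.}, 42:1129--1131, 1971.

\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.}, 9:302--308, 1981.

\bibitem{KW} W. Kang and R. J. Williams. An invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries. \emph{Ann. Appl. Probab.}, 17:741--779, 2007.

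\bibitem{KwW} Y. Kwon and R. J. Williams. Reflected Brownian motion in a cone with radially homogeneous reflection field. \emph{Trans. Amer. Math. Soc.}, 327:739--780, 1991.

\bibitem{LN} G. Latouche and G. T. Nguyen. The morphing of fluid queues into Markov-modulated Brownian motion. \emph{Stoch. Syst.}, 5:62--86, 2015.

\bibitem{LN2} G. Latouche and G. T. Nguyen. Fluid approach to two-sided reflected Markov-modulated Brownian motion. \emph{Queueing Syst.}, 80:105--125, 2015.

\bibitem{LN3} G. Latouche and G. T. Nguyen. Slowing time: Markov-modulated Brownian motions with a sticky boundary. \emph{Stoch. Models}, 33, 2017.

\bibitem{M} J. Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem{NP} G. T. Nguyen and O. Peralta. Rate of strong convergence to Markov-modulated Brownian motion. arXiv:1908.11075.

\bibitem{NP2} G. T. Nguyen and O. Peralta. Wong--Zakai approximations with convergence rate for stochastic differential equations with regime switching. arXiv:2101.03250.

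\bibitem{RW} M. I. Reiman and R. J. Williams. A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields}, 77:87--97, 1988.

\bibitem{TW} L. M. Taylor and R. J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields}, 96:283--317, 1993.

\bibitem{VW} S. R. S. Varadhan and R. J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.}, 38:405--443, 1985.

\bibitem{W} R. J. Williams. An invariance principle for semimartingale reflecting Brownian motions in an orthant. \emph{Queueing Syst.}, 30:5--25, 1998.

\bibitem{W2} R. J. Williams. Diffusion approximations for open multiclass queueing networks: sufficient conditions involving state space collapse. \emph{Queueing Syst.}, 30:27--88, 1998.

\end{thebibliography}
\end{document}
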